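\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\cs}{\mathcal S}
\newcommand{\cm}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Weak Hardy-Type Spaces without Atoms:\\
Littlewood--Paley Characterizations and Real Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a ball quasi-Banach function space such that, for some $r\in(0,1)$, the space $X^{1/r}$ is a ball Banach function space and the Hardy--Littlewood maximal operator is bounded on it and on its associate space. We give a short self-contained proof of the theorem of Wang, Yang, Yuan and Zhang that the Lusin area function characterizes the weak Hardy space $WH_X(\rn)$. The proof cuts a reproducing formula along a single tent and uses no atoms, molecules, Whitney cubes or Muckenhoupt weights. We also recover their $g$-function and $g_\lambda^*$-function characterizations and their real interpolation theorem. In each case our hypothesis is a part of theirs.

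\smallskip
\noindent\emph{Mathematics Subject Classification.} Primary 42B30; Secondary 42B25, 46E30.

\noindent\emph{Key words and phrases.} Weak Hardy space, area function, Marcinkiewicz integral, real interpolation.
\end{abstract}

\tableofcontents

\section{Introduction}

Fefferman and Stein \cite{FS72} showed that maximal functions and square functions describe the same Hardy space $H^p(\rn)$. Weak Hardy spaces arise from these spaces by real interpolation (Fefferman, Rivi\`ere and Sagher \cite{FRS}), and He \cite{He} characterized them by square functions. For a ball quasi-Banach function space $X$, the Hardy space $H_X(\rn)$ was introduced by Sawano et al.\ \cite{SHYY} and its weak version $WH_X(\rn)$ by Zhang et al.\ \cite{ZYYW}. The main theorem of Wang, Yang, Yuan and Zhang \cite[Theorem 3.13]{WYYZ} states that
\begin{equation}\label{main}
\|f\|_{WH_X(\rn)}\sim\|S(f)\|_{WX}
\end{equation}
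for distributions vanishing weakly at infinity. Here $S$ is the area function of any non-degenerate Schwartz kernel with integral zero. They also treat the $g$-function and the $g^*_\lambda$-function, and they identify $(H_X(\rn),L^\infty(\rn))_{\theta,\infty}$.

Their proof of \eqref{main} uses the atomic decomposition and the molecular reconstruction from \cite{ZYYW}, an atomic decomposition of weak tent spaces, and a separate argument that a series of molecules converges to the right distribution. The extension to spaces of homogeneous type by Sun, Yang and Yuan \cite{SYY1,SYY2} also works with atoms and molecules. Another approach to results of this kind is extrapolation from weighted spaces. Chang et al.\ \cite{CWYZ} use it for the change of aperture in the study of $H_X(\rn)$, and Abakumov, Doubtsov and Rutsky \cite{ADR} use it for the square function characterization of analytic Hardy-type spaces on the disc. The extrapolation step in \cite{ADR} is short, but its input is the weighted Hardy space theory of Str\"omberg and Torchinsky \cite{ST}.

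The proof of \eqref{main} given here assumes no Hardy space theory, weighted or unweighted, and no $L^p$ bound for $S$. We fix a height $\alpha$ and cut a reproducing formula along the tent over one level set. The argument then has three steps.
\begin{enumerate}
\item Away from the level set, the part inside the tent is bounded by a Marcinkiewicz integral. The same lemma serves both directions of \eqref{main}.
\item If the level set comes from the maximal function, the part outside the tent is a bounded function, to which an $L^2$ estimate applies. This gives the bound for $S(f)$.
\item If the level set comes from $S(f)$, the part outside the tent is estimated by duality, with step 2 applied to the test function. This gives the converse.
\end{enumerate}
Apart from basic real analysis and the Plancherel theorem, the only result used is the duality formula \eqref{dual}. The concavity, absolute continuity and vector-valued maximal inequalities assumed in \cite{WYYZ} are not needed.

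The ingredients are classical. Estimating a distribution function by cutting along a tent goes back to \cite{FS72}, and the density argument in step 3 is that of \cite{FS72,CMS}. The telescoping in step 2 is due to Calder\'on \cite{C}. It is also used, with Whitney cubes and all heights, in \cite[Lemma 4.3]{WYYZ}, which, with the decomposition of \cite{FRS}, is the closest predecessor of Lemma \ref{split}. Testing a Marcinkiewicz integral against a weight comes from \cite{FS71}. The $L^2$ estimate is due to Chang, Wilson and Wolff \cite{CWW} and Chanillo and Wheeden \cite{CW}, and we include its proof. Our contribution is to arrange these ideas so that $f$ is only ever split into two pieces and one half of \eqref{main} supplies the estimate needed for the other.

Section \ref{s2} contains the definitions and our assumption. In Section \ref{s3} we prove \eqref{main} and deduce the two other characterizations. Section \ref{s4} treats real interpolation, and Section \ref{s5} gives examples.

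We end with some notation. We write $A\ls B$ if $A\le CB$ with $C$ depending only on the space, the kernels and the fixed exponents, and $A\sim B$ if $A\ls B\ls A$. A \emph{weight} is any locally integrable $w\ge0$, and $w(E):=\int_Ew$. Balls are open, $\varphi_t:=t^{-n}\varphi(\cdot/t)$, and $\cs$ and $\cs'$ are the Schwartz space on $\rn$ and its dual. Theorem numbers in \cite{WYYZ} refer to the arXiv version of June 2019.

\section{Preliminaries}\label{s2}

A \emph{ball quasi-Banach function space} is a quasi-Banach space $X$ of measurable functions on $\rn$, identified almost everywhere, with the following properties: $|u|\le|v|$ implies $\|u\|_X\le\|v\|_X$; $0\le u_k\uparrow u$ implies $\|u_k\|_X\uparrow\|u\|_X$; and $\one_B\in X$ for every ball $B$. It is a \emph{ball Banach function space} if, in addition, $\|\cdot\|_X$ is a norm and $\int_B|u|\le C_B\|u\|_X$ for every ball $B$. Its \emph{associate space} $X'$ then has the norm $\|v\|_{X'}:=\sup_{\|u\|_X\le1}\int|uv|$. The convexification $X^p$ and the weak space $WX$ are given by
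$$\|u\|_{X^p}:=\big\||u|^p\big\|_X^{1/p},\qquad
\|u\|_{WX}:=\sup_{\alpha>0}\alpha\|\one_{\{|u|>\alpha\}}\|_X.$$
Let $\cm$ be the uncentered Hardy--Littlewood maximal operator over balls, and let $\cm^{(s)}u:=[\cm(|u|^s)]^{1/s}$.

\begin{definition}
Let $\mathcal F_N$ consist of all $\varphi\in\cs$ with $\sum_{|\beta|\le N}\sup_x(1+|x|)^{N+n}|\partial^\beta\varphi(x)|\le1$. For $f\in\cs'$, put
$$M_N^0f(x):=\sup\{|f*\varphi_t(x)|:\ \varphi\in\mathcal F_N,\ t>0\}.$$
For sufficiently large $N$, the spaces $H_X=H_X(\rn)$ and $WH_X=WH_X(\rn)$ consist of the $f\in\cs'$ for which $\|f\|_{H_X}:=\|M_N^0f\|_X$ and $\|f\|_{WH_X}:=\|M_N^0f\|_{WX}$, respectively, are finite. We say that $f$ \emph{vanishes weakly at infinity} if, for every $\varphi\in\cs$, $f*\varphi_t\to0$ in $\cs'$ as $t\to\infty$.
\end{definition}

\begin{assumption}\label{ass}
$X$ is a ball quasi-Banach function space, $r\in(0,1)$, $Y:=X^{1/r}$ is a ball Banach function space, and $\cm$ is bounded on $Y$ and on $Y'$.
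\end{assumption}

This assumption is in force throughout. We fix any integer $N>n/r$ and a number $\gamma\in(n/N,r)$.

\begin{remark}\label{compare}
In the notation of \cite{WYYZ}, the hypotheses of Theorems 3.13, 3.17 and 3.22 there imply Assumption \ref{ass} for every $r\in(0,\min\{1,p_-\})$, and those of Theorem 4.4 imply it for $r=r_0$. Indeed, they state that $Y$ is a ball Banach function space. Their vector-valued inequality, applied to one function, bounds $\cm$ on $Y$. They also bound $\cm^{(s)}$ on $Y'$ for some $s>1$, and $\cm\le\cm^{(s)}$.
\end{remark}

The Lorentz--Luxemburg theorem \cite[\S71]{Z} states that, for every measurable $u$,
\begin{equation}\label{dual}
\|u\|_Y=\sup\Big\{\int|u|w:\ w\ge0,\ \|w\|_{Y'}\le1\Big\}.
\end{equation}
By monotone convergence, bounded $w$ with compact support suffice. The Fatou lemma and the triangle inequality for series in $Y$ follow from \eqref{dual}. Since $\cm$ is bounded on $Y'$, so does the following implication for $u,v\ge0$:
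\begin{equation}\label{transfer}
\int uw\le\int v\,\cm w\ \text{ for all weights }w\quad\Longrightarrow\quad\|u\|_Y\ls\|v\|_Y.
\end{equation}

We use two elementary pointwise bounds. Summing over dyadic annuli gives, for $\nu,\delta>0$,
\begin{equation}\label{radial}
\int\frac{\delta^\nu|u(x)|}{(\delta+|x-z|)^{n+\nu}}\,dx\le C_\nu\,\cm u(z).
\end{equation}
In particular, $M_N^0u\ls\cm u$. Translating the test function gives, for $\varphi\in\cs$,
\begin{equation}\label{shift}
|f*\varphi_t(y)|\le C_\varphi(1+|x-y|/t)^{N+n}M_N^0f(x).
\end{equation}

Note that $\|V\|_{WX}\le1$ means exactly that $\|\one_{\{|V|>\alpha\}}\|_Y\le\alpha^{-r}$ for all $\alpha>0$.

\begin{lemma}\label{level}
Let $V\ge0$ and $\|V\|_{WX}\le1$. Then
\begin{enumerate}
\item[\rm(i)] $\|\min\{V/\alpha,(V/\alpha)^\gamma\}\|_Y\ls\alpha^{-r}$ for all $\alpha>0$;
\item[\rm(ii)] $\|\cm^{(\gamma)}V\|_{WX}\ls1$;
\item[\rm(iii)] $\inf V=\inf\cm^{(\gamma)}V=0$.
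\end{enumerate}
\end{lemma}

\begin{proof}
The function in (i) is at most $2\sum_{k\in\mathbb Z}\min\{2^k,2^{k\gamma}\}\one_{\{V>2^k\alpha\}}$. Take norms and use $\gamma<r<1$.

On the set $\{\cm^{(\gamma)}V>2^{1/\gamma}\alpha\}$ we have $\cm((V/\alpha)^\gamma\one_{\{V>\alpha\}})>1$. So (ii) follows from (i) and the boundedness of $\cm$ on $Y$.

Finally, $\cm\one_{B(0,1)}$ belongs to $Y'$ and is not integrable. Hence $1\notin Y$, which gives (iii).
\end{proof}

\section{Littlewood--Paley function characterizations}\label{s3}

For $\varphi\in\cs$ and $f\in\cs'$, let
$$S_\varphi f(x):=\Big(\int_0^\infty\!\!\int_{B(x,t)}|f*\varphi_t(y)|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.$$
Fix $\phi\in\cs$ with $\int\phi=0$ such that, for each $\xi\ne0$, there is a $t>0$ with $\widehat\phi(t\xi)\ne0$. Put $S(f):=S_\phi f$ and
\begin{align*}
g(f)(x)&:=\Big(\int_0^\infty|f*\phi_t(x)|^2\,\frac{dt}t\Big)^{1/2},\\
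g_\lambda^*(f)(x)&:=\Big(\int_0^\infty\!\!\int_\rn\Big(\frac t{t+|x-y|}\Big)^{\lambda n}|f*\phi_t(y)|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
\end{align*}

\subsection{The Lusin area function}

\begin{theorem}\label{area}
Let Assumption \ref{ass} hold and $f\in\cs'$. Then $f\in WH_X$ if and only if $f$ vanishes weakly at infinity and $S(f)\in WX$. In this case, $\|f\|_{WH_X}\sim\|S(f)\|_{WX}$.
\end{theorem}

Both directions use the same construction. Given a measurable $V:\rn\to[0,\infty]$ and $\alpha>0$, consider the open set
$$\Omega:=\{\cm^{(\gamma)}V>\alpha\}.$$
Suppose that $\Omega\ne\rn$; by Lemma \ref{level}(iii), this holds whenever $V\in WX$. Let $d(z):=\operatorname{dist}(z,\Omega^\complement)$. Define a tent and, for $\nu>0$, a Marcinkiewicz integral by
$$T:=\{(y,t):\ 0<2t<d(y)\},\qquad
D_\nu(x):=\one_{\Omega^\complement}(x)\int_\Omega\frac{d(z)^\nu}{|x-z|^{n+\nu}}\,dz.$$
For all $z\in\rn$ and $\tau>0$, the ball $B(z,\tau+d(z))$ meets $\Omega^\complement$. Therefore
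\begin{equation}\label{mean}
\inf_{B(z,\tau)}V^\gamma\le\frac1{|B(z,\tau)|}\int_{B(z,\tau)}V^\gamma\le\Big(1+\frac{d(z)}\tau\Big)^n\alpha^\gamma.
\end{equation}
Also, $|x-z|\ge d(z)$ when $x\notin\Omega$. So the Fubini theorem, \eqref{radial} and \eqref{transfer} give
\begin{equation}\label{marc}
\int D_\nu w\ls\int_\Omega\cm w\quad\text{for all weights }w,\qquad\|D_\nu\|_Y\ls\|\one_\Omega\|_Y.
\end{equation}

The first lemma controls what lies inside the tent.

\begin{lemma}\label{tail}
Let $F$ be measurable on $\rn\times(0,\infty)$ and satisfy
\begin{equation}\label{box}
\int_\tau^{2\tau}\!\!\int_{B(x,t)}|F(y,t)|\,\frac{dy\,dt}{t^{n+1}}\ls V(x)\qquad(x\in\rn,\ \tau>0).
\end{equation}
Let $\psi\in\cs$ have vanishing moments of all orders less than $N$. Then, for $x\notin\Omega$,
$$\iint_T|F(y,t)|\,M_N^0(\psi_t)(x-y)\,\frac{dy\,dt}t\ls\alpha D_N(x).$$
If $\psi$ is supported in $B(0,1)$, the same holds with $S_\varphi$ in place of $M_N^0$, for any fixed $\varphi\in\cs$.
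\end{lemma}

\begin{proof}
We first show that, in the respective cases,
\begin{equation}\label{kernel}
M_N^0(\psi_t)(z)\ls t^N|z|^{-n-N},\qquad S_\varphi(\psi_t)(z)\ls t^N|z|^{-n-N}\qquad(|z|\ge2t).
\end{equation}
By dilation, take $t=1$. If $\varphi\in\mathcal F_N$ and $s>0$, then $|\partial^\beta(\varphi_s)(v)|\le|v|^{-n-|\beta|}$ for $|\beta|\le N$. Hence the Taylor polynomial $P$ of degree $N-1$ of $u\mapsto\varphi_s(z-u)$ at $0$ satisfies
$$\big|\varphi_s(z-u)\one_{\{|u|<|z|/2\}}-P(u)\big|\ls|u|^N|z|^{-n-N}\qquad(u\in\rn).$$
Moreover, $\int\psi P=0$, $\|\varphi_s\|_{L^1}\ls1$, and $|\psi(u)|\ls|z|^{-n-N}$ for $|u|\ge|z|/2$. Thus $|\psi*\varphi_s(z)|\ls|z|^{-n-N}$, which is the first bound. In the second case, the Taylor theorem gives, for $|z'-z|<s$,
$$|\psi*\varphi_s(z')|\ls\sup_{|u|<1}|\nabla^N(\varphi_s)(z'-u)|\ls s(s+|z|)^{-n-N-1}.$$
Squaring and integrating over the cone gives the second bound.

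Now let $x\notin\Omega$, $(y,t)\in T$ and $z\in B(y,t/2)$. Then $|x-y|>2t$, $|x-z|\le2|x-y|$ and $t<d(z)$. Apply \eqref{kernel} and average over $z$. The integral in the lemma is at most a constant times
$$\int_\Omega\frac1{|x-z|^{n+N}}\Big[\int_0^{d(z)}\!\!\int_{B(z,t/2)}t^N|F(y,t)|\,\frac{dy\,dt}{t^{n+1}}\Big]dz.$$
Let $\tau=2^{-k}d(z)$ with $k\ge1$. If $\tau<t<2\tau$ and $x'\in B(z,\tau/2)$, then $B(z,t/2)\subset B(x',t)$. By \eqref{box} and \eqref{mean}, these $t$ contribute to the bracket at most
$$C\tau^N\inf_{B(z,\tau/2)}V\ls2^{-k(N-n/\gamma)}\alpha\,d(z)^N.$$
Since $N>n/\gamma$, we may sum over $k$.
\end{proof}

Fix $\Phi\in C_c^\infty(B(0,1))$ with $\int\Phi=1$ and $\int x^\beta\Phi(x)\,dx=0$ for $0<|\beta|<N$. A suitable polynomial times a bump function has these properties.

\begin{lemma}\label{split}
Let $f\in\cs'$, $V:=M_N^0f$ and $\alpha>0$, and suppose that $\Omega\ne\rn$. Then $f=h+b$, where $|h|\ls\min\{V,\alpha\}$ almost everywhere and, for any fixed $\varphi\in\cs$,
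$$M_N^0b+S_\varphi b\ls\alpha D_N\quad\text{on }\Omega^\complement.$$
\end{lemma}

\begin{proof}
Let $\Theta:=\Phi*\Phi$, $\Psi:=2\operatorname{div}(x\Phi)$ and $F(y,t):=f*\Phi_t(y)$. Then $-t\partial_t\Theta_t=\Phi_t*\Psi_t$, and the moments of $\Psi$ of order less than $N$ vanish. By \eqref{shift}, $F$ satisfies \eqref{box}. For $\epsilon>0$, put
$$b_\epsilon(x):=\iint_{T\cap\{t>\epsilon\}}F(y,t)\Psi_t(x-y)\,\frac{dy\,dt}t,\qquad h_\epsilon:=f*\Theta_\epsilon-b_\epsilon.$$
Fix $x$, let $\tau:=\max\{\epsilon,d(x)/3\}$, and let $|x-y|<t$. Then $(y,t)\in T$ if $\epsilon<t<\tau$, and $(y,t)\notin T$ if $t>3\tau$. The range $\epsilon<t<\tau$ therefore contributes $f*\Theta_\epsilon(x)-f*\Theta_\tau(x)$ to $b_\epsilon(x)$, and
$$h_\epsilon(x)=f*\Theta_\tau(x)-\int_\tau^{3\tau}\!\!\int_{B(x,t)}(\one_TF)(y,t)\Psi_t(x-y)\,\frac{dy\,dt}t.$$
By \eqref{shift} and \eqref{mean}, $|h_\epsilon(x)|\ls\inf_{B(x,\tau)}V\ls\min\{V(x),\alpha\}$.

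Along some sequence $\epsilon\to0$, the functions $h_\epsilon$ converge weak-$*$ in $L^\infty$ to a function $h$ with the same bound. Since $f*\Theta_\epsilon\to f$, we have $b_\epsilon\to b:=f-h$ in $\cs'$. The integral defining $b_\epsilon(x)$ converges absolutely, with at most polynomial growth in $x$. Applying the Fubini theorem to $b_\epsilon$ and passing to the limit, we obtain
$$|b*\chi(x)|\le\iint_T|F(y,t)|\,|\Psi_t*\chi(x-y)|\,\frac{dy\,dt}t\qquad(\chi\in\cs,\ x\in\rn).$$
The Minkowski inequality and Lemma \ref{tail} now give the bounds for $b$.
\end{proof}

To estimate $h$ we use the inequality of \cite{CWW,CW}. The proof below is the standard one; see also \cite{W}.

\begin{lemma}\label{cww}
Let $\varphi\in\cs$ and $\int\varphi=0$. Then $\int(S_\varphi h)^2w\ls\int|h|^2\cm w$ for all $h\in L^\infty$ and all weights $w$.
\end{lemma}

\begin{proof}
Take a smooth dyadic partition of unity $\{\chi_k\}_{k\ge0}$ with $\chi_k$ supported in $B(0,2^k)$ and, for $k\ge1$, vanishing on $B(0,2^{k-2})$. Put $\varphi^k:=\chi_k\varphi-(\int\chi_k\varphi)\Phi$. Then $\varphi=\sum_k\varphi^k$, each $\varphi^k$ is supported in $B(0,2^k)$ and has integral zero, and each Schwartz seminorm of $\varphi^k$ is $O(2^{-kn})$. So $|\widehat{\varphi^k}(\xi)|\ls2^{-kn}\min\{|\xi|,|\xi|^{-1}\}$.

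Let $c_k:=|B(0,2^k)|$. If $t^{-n}w(B(y,t))>\mu$, then $B(y,2^kt)\subset E_\mu:=\{c_k\cm w>\mu\}$, and hence $h*\varphi_t^k(y)=(h\one_{E_\mu})*\varphi^k_t(y)$. By the Fubini and Plancherel theorems,
\begin{align*}
\int(S_{\varphi^k}h)^2w&=\int_0^\infty\!\!\iint_{\{t^{-n}w(B(y,t))>\mu\}}|h*\varphi^k_t(y)|^2\,\frac{dy\,dt}t\,d\mu\\
&\ls2^{-2kn}\int_0^\infty\!\!\int_{E_\mu}|h|^2\,dx\,d\mu\sim2^{-kn}\int|h|^2\cm w.
\end{align*}
Take square roots and sum over $k$.
\end{proof}

The next estimate is used in both halves of the theorem.

\begin{proposition}\label{key}
Let $\varphi\in\cs$ and $\int\varphi=0$. For $f\in\cs'$, put $G:=\cm^{(\gamma)}(M_N^0f)$. Then, for all $\alpha>0$ and all weights $w$,
\begin{equation}\label{weak}
w(\{S_\varphi f>2\alpha\})\ls\int\min\{1,G/\alpha\}^2\,\cm w.
\end{equation}
Consequently, for all $u\in L^\infty$ and all weights $w$,
\begin{equation}\label{bilinear}
\int(S_\varphi u)\,w\ls\int\cm(\cm u)\,\cm w\ls\|u\|_{Y'}\|w\|_Y.
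\end{equation}
\end{proposition}

\begin{proof}
If $\Omega=\{G>\alpha\}$ is all of $\rn$, then \eqref{weak} follows from $w\le\cm w$. Otherwise, Lemmas \ref{split} and \ref{cww} and \eqref{marc} give
\begin{align*}
w(\{S_\varphi f>2\alpha\})&\le w(\Omega)+\frac1\alpha\int_{\Omega^\complement}(S_\varphi b)\,w+\frac1{\alpha^2}\int(S_\varphi h)^2w\\
&\ls\int_\Omega\cm w+\int\min\{1,M_N^0f/\alpha\}^2\,\cm w.
\end{align*}
Since $M_N^0f\le G$ almost everywhere, this proves \eqref{weak}. For \eqref{bilinear}, take $f=u$ and integrate in $\alpha$, using $\int_0^\infty\min\{1,G/\alpha\}^2\,d\alpha=2G$ and $G\ls\cm(\cm u)$.
\end{proof}

For the sufficiency we need the classical reproducing formula of \cite{CT,C}.

\begin{lemma}\label{repro}
There are $\psi,\eta\in\cs$ with $\widehat\psi\in C_c^\infty(\rn\setminus\{0\})$ and $\int\eta=1$ such that
$$\eta_\epsilon-\eta_R=\int_\epsilon^R\phi_t*\psi_t\,\frac{dt}t\qquad(0<\epsilon<R).$$
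\end{lemma}

\begin{proof}
By compactness of the unit sphere, there is a non-negative $\zeta\in C_c^\infty((0,\infty))$ such that $\sigma(\xi):=\int_0^\infty\zeta(t|\xi|)|\widehat\phi(t\xi)|^2\frac{dt}t>0$ for all $\xi\ne0$. The function $\sigma$ is smooth and homogeneous of degree zero. Put
$$\widehat\psi(\xi):=\zeta(|\xi|)\overline{\widehat\phi(\xi)}/\sigma(\xi),\qquad
\widehat\eta(\xi):=1-\int_0^1(\widehat\phi\,\widehat\psi)(t\xi)\,\frac{dt}t.$$
Then $\widehat\eta$ is smooth, equals $1$ near $0$ and vanishes for large $\xi$. The identity follows by taking Fourier transforms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{area}]
\emph{Necessity.} By homogeneity, let $\|f\|_{WH_X}\le1$. By \eqref{shift}, for $\varphi\in\cs$ and $t\ge1$,
$$|f*\varphi_t(y)|\ls(1+|y|)^{N+n}\inf_{B(0,t)}M_N^0f.$$
The infimum tends to $0$ by Lemma \ref{level}(iii), so $f$ vanishes weakly at infinity. If $\int\varphi=0$, then \eqref{weak}, \eqref{transfer} and Lemma \ref{level}(i) and (ii) give
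$$\|\one_{\{S_\varphi f>2\alpha\}}\|_Y\ls\|\min\{1,G/\alpha\}\|_Y\ls\alpha^{-r}.$$
Thus
\begin{equation}\label{nec}
\|S_\varphi f\|_{WX}\ls\|f\|_{WH_X}\quad\text{for any fixed }\varphi\in\cs\text{ with }\textstyle\int\varphi=0.
\end{equation}

\emph{Sufficiency.} Let $f$ vanish weakly at infinity, and let $V:=S(f)$ satisfy $\|V\|_{WX}\le1$. Fix $\alpha>0$ and form $\Omega$, $T$ and $D_N$. By the Cauchy--Schwarz inequality, $F(y,t):=f*\phi_t(y)$ satisfies \eqref{box}. By Lemma \ref{repro}, for integers $k\ge2$,
$$f*\eta_{1/k}-f*\eta_k=\int_{1/k}^k\int_\rn F(y,t)\psi_t(\cdot-y)\,\frac{dy\,dt}t=:b_k+h_k,$$
where $b_k$ is the part of the integral over $T$ and $h_k$ is the part over its complement. These integrals converge absolutely and have at most polynomial growth. The left side tends to $f$ in $\cs'$. Hence Lemma \ref{tail}, applied to $b_k$, yields
\begin{equation}\label{point}
M_N^0f\ls\alpha D_N+\liminf_{k\to\infty}\cm h_k\quad\text{on }\Omega^\complement.
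\end{equation}

Let $E:=\{V^\gamma\le2\cdot3^n\alpha^\gamma\}$. If $(y,t)\notin T$, then $d(y)\le2t$, so \eqref{mean} and the Chebyshev inequality give $|E\cap B(y,t)|\ge\frac12|B(y,t)|$. Let $u$ be bounded with compact support, and let $\widetilde\psi:=\psi(-\cdot)$. The Fubini theorem, the Cauchy--Schwarz inequality on each cone and \eqref{bilinear} give
\begin{align*}
\Big|\int h_ku\Big|&\ls\int_0^\infty\!\!\int_\rn|F(y,t)|\,|u*\widetilde\psi_t(y)|\,|E\cap B(y,t)|\,\frac{dy\,dt}{t^{n+1}}\\
&\le\int_EV\,S_{\widetilde\psi}u\ls\|V\one_E\|_Y\|u\|_{Y'}.
\end{align*}
By \eqref{dual} and Lemma \ref{level}(i), $\|h_k\|_Y\ls\|V\one_E\|_Y\ls\alpha^{1-r}$, uniformly in $k$. Now \eqref{point}, the Fatou lemma, \eqref{marc} and Lemma \ref{level}(ii) give
$$\|\one_{\{M_N^0f>\alpha\}}\|_Y\ls\|\one_\Omega\|_Y+\|D_N\|_Y+\alpha^{-1}\sup_k\|\cm h_k\|_Y\ls\alpha^{-r}.$$
Hence $\|f\|_{WH_X}\ls1$.
\end{proof}

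\subsection{The Littlewood--Paley $g$-function}

\begin{theorem}\label{gfun}
Theorem \ref{area} remains true with $g(f)$ in place of $S(f)$.
\end{theorem}

This contains \cite[Theorem 3.17]{WYYZ}, where $\phi$ must be non-degenerate along dyadic dilations. The proof uses the absorption argument of Str\"omberg and Torchinsky \cite[Chapter V]{ST} (see also \cite{R,U}) in the following form. Write
$$F(y,t):=f*\phi_t(y),\qquad a_j(y):=\Big(\int_{2^j}^{2^{j+1}}|F(y,t)|^2\,\frac{dt}t\Big)^{1/2},\qquad\rho(z):=(1+|z|)^{-n-1}.$$

\begin{lemma}\label{absorb}
Let $L\ge(n+2)/\gamma$, and suppose that
\begin{equation}\label{growth}
\sup_{y\in\rn,\ 0<t\le R}t^L(1+|y|)^{-L}|F(y,t)|<\infty\quad\text{for every }R>0.
\end{equation}
Then $S(f)^2\le C_L\sum_{j\in\mathbb Z}(\rho_{2^j}*a_j^\gamma)^{2/\gamma}$, with $C_L$ independent of $f$.
\end{lemma}

\begin{proof}
Convolve the identity of Lemma \ref{repro}, for $R=t$, with $F(\cdot,t)$ and let $\epsilon\to0$. This gives
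$$|F(\cdot,t)|\le|\eta_t|*|F(\cdot,t)|+\int_0^t|\phi_t*\psi_s|*|F(\cdot,s)|\,\frac{ds}s.$$
For $s\le1$, every Schwartz seminorm of $\widehat\phi\,\widehat\psi(s\cdot)$ is $O(s^L)$, because this function is supported where $|\xi|\sim1/s$. Hence $|\phi_t*\psi_s(z)|\ls(s/t)^Lt^{-n}(1+|z|/t)^{-L}$ for $s\le t$. Put $\omega_{k,l}(z):=2^{(l-k)L}(1+2^{-k}|z|)^{-L}$. The Minkowski inequality in $t$ and the Cauchy--Schwarz inequality in $s$ give
$$a_k(y)\ls\sum_{l\le k}2^{-kn}\int\omega_{k,l}(y-z)a_l(z)\,dz.$$

Let $U_j(x):=\sup_{k\le j,\,y\in\rn}\omega_{j,k}(x-y)a_k(y)$, which is finite by \eqref{growth}. For $l\le k\le j$ we have $\omega_{j,k}(x-y)\omega_{k,l}(y-z)\le\omega_{j,l}(x-z)$. Therefore
$$U_j(x)\ls U_j(x)^{1-\gamma}\sum_{l\le j}2^{-ln}\int[\omega_{j,l}(x-z)a_l(z)]^\gamma\,dz.$$
Since $L\gamma\ge n+2$, we have $2^{-ln}\omega_{j,l}^\gamma\le2^{l-j}\rho_{2^l}$. Thus $U_j^\gamma\ls\sum_{l\le j}2^{l-j}\rho_{2^l}*a_l^\gamma$. Finally, $S(f)^2\ls\sum_jU_j^2$, and the Young inequality in $\ell^{2/\gamma}(\mathbb Z)$ gives the conclusion.
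\end{proof}

\begin{proof}[Proof of Theorem \ref{gfun}]
Apply the Sobolev inequality $|v(0)|^2\ls\sum_{|\beta|\le n}\int_{B(0,1)}|\partial^\beta v|^2$ to $v(z):=F(x+tz,t)$. It gives $g(f)\ls\sum_{|\beta|\le n}S_{\partial^\beta\phi}f$, so the necessity follows from Theorem \ref{area} and \eqref{nec}.

Conversely, let $f$ vanish weakly at infinity, and let $V:=g(f)$ satisfy $\|V\|_{WX}\le1$. Since $f$ is tempered, \eqref{growth} holds for some $L\ge(n+2)/\gamma$. For now, constants may depend on $L$. Fix $\alpha>0$, and let $\Omega:=\{\cm^{(\gamma)}V>\alpha\}$ and $m:=\max\{1,V/\alpha\}$. By the H\"older inequality,
$$(\rho_{2^j}*a_j^\gamma)^{2/\gamma}\le\big[\rho_{2^j}*(a_j^2m^{\gamma-2})\big]\big[\rho_{2^j}*m^\gamma\big]^{2/\gamma-1}.$$
By \eqref{radial}, the last factor is at most a constant on $\Omega^\complement$. Since $\sum_ja_j^2=V^2$, Lemma \ref{absorb} and \eqref{radial} give, for every weight $w$,
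$$\int_{\Omega^\complement}S(f)^2w\ls\int V^2m^{\gamma-2}\,\cm w\le\alpha^2\int\min\{V/\alpha,(V/\alpha)^\gamma\}\,\cm w.$$
By \eqref{transfer} and Lemma \ref{level}, $\|\one_{\{S(f)>\alpha\}}\|_Y\ls\alpha^{-r}$. Theorem \ref{area} then gives $\|f\|_{WH_X}\le C_L$.

In particular, $M_N^0f$ is finite at some point. By \eqref{shift}, condition \eqref{growth} therefore holds with $L=\max\{N+n,(n+2)/\gamma\}$. With this $L$, the same argument gives a constant independent of $f$.
\end{proof}

\subsection{The Littlewood--Paley $g_\lambda^*$-function}

\begin{theorem}\label{gstar}
If $\lambda>2/r$, then Theorem \ref{area} remains true with $g_\lambda^*(f)$ in place of $S(f)$.
\end{theorem}

By Remark \ref{compare}, under the hypotheses of \cite[Theorem 3.22]{WYYZ} this covers every $\lambda>2/\min\{1,p_-\}$, and hence the whole range stated there.

We change the aperture by the classical density argument (compare \cite{AS,CMS}). It uses the Fefferman--Stein inequality \cite{FS71}: for every weight $w$, every measurable $u$ and every $\mu>0$,
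\begin{equation}\label{fs}
w(\{\cm u>\mu\})\le\frac{C_n}\mu\int|u|\,\cm w.
\end{equation}

\begin{proof}[Proof of Theorem \ref{gstar}]
Since $S(f)\ls g^*_\lambda(f)$, it is enough, by Theorem \ref{area}, to show that $\|S(f)\|_{WX}\le1$ implies $\|g_\lambda^*(f)\|_{WX}\ls1$.

For $\kappa\ge1$, define $S^{(\kappa)}(f)$ by replacing $B(x,t)$ with $B(x,\kappa t)$ in $S(f)$. Let $O:=\{S(f)>\alpha\}$ and $O^*:=\{\cm\one_O>\kappa^{-n}/2\}$. If $B(y,\kappa t)\not\subset O^*$, then $O$ occupies at most half of $B(y,t)$. Consequently, for all $(y,t)$ and all weights $w$,
$$w(B(y,\kappa t)\setminus O^*)\le2\kappa^n\int_{B(y,t)\setminus O}\cm w.$$
Integrating against $|f*\phi_t(y)|^2t^{-n-1}\,dy\,dt$, we obtain
$$\int_{(O^*)^\complement}S^{(\kappa)}(f)^2w\le2\kappa^n\int_{O^\complement}S(f)^2\,\cm w.$$
Also $w(O^*)\ls\kappa^n\int_O\cm w$ by \eqref{fs}. So \eqref{transfer} and Lemma \ref{level}(i) yield
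$$\|\one_{\{S^{(\kappa)}(f)>\alpha\}}\|_Y\ls\kappa^n\|\min\{1,S(f)/\alpha\}\|_Y\ls\kappa^n\alpha^{-r}.$$
Choose $s\in(n/r,\lambda n/2)$. Since $g_\lambda^*(f)\ls\sum_{k\ge0}2^{-k\lambda n/2}S^{(2^k)}(f)$, there is a constant $C$ such that
$$\|\one_{\{g^*_\lambda(f)>C\alpha\}}\|_Y\le\sum_{k\ge0}\|\one_{\{S^{(2^k)}(f)>2^{ks}\alpha\}}\|_Y\ls\alpha^{-r}\sum_{k\ge0}2^{k(n-sr)}\ls\alpha^{-r}.$$
This is the required bound.
\end{proof}

\section{Real interpolation}\label{s4}

For $f\in H_X+L^\infty\subset\cs'$ and $t>0$, let
$$K(t,f):=\inf\{\|b\|_{H_X}+t\|h\|_{L^\infty}:\ f=b+h\}.$$
The space $(H_X,L^\infty)_{\theta,\infty}$ is defined by the quasi-norm $\sup_{t>0}t^{-\theta}K(t,f)$. Lemma \ref{split} already provides the decomposition needed for \cite[Theorem 4.4]{WYYZ}.

\begin{theorem}\label{interp}
Let Assumption \ref{ass} hold and $\theta\in(0,1)$. Then, with equivalent quasi-norms,
$$(H_X(\rn),L^\infty(\rn))_{\theta,\infty}=WH_{X^{1/(1-\theta)}}(\rn).$$
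\end{theorem}

\begin{proof}
Put $p:=1/(1-\theta)$ and $V:=M_N^0f$, so that $\|f\|_{WH_{X^p}}^p=\|V^p\|_{WX}$. We link $t$ and $\alpha$ by $t=\alpha^{-p}$. Then $t^\theta=t\alpha=\alpha^{1-p}$.

Suppose first that $\|V^p\|_{WX}\le1$, and let $G:=\cm^{(\gamma)}V$. Since $G^p\le\cm^{(\gamma)}(V^p)$, Lemma \ref{level} shows that $\|\one_{\{G>\mu\}}\|_X\ls\mu^{-p}$ for all $\mu>0$ and that $\Omega=\{G>\alpha\}\ne\rn$. Write $f=h+b$ as in Lemma \ref{split}. Then $\|h\|_{L^\infty}\ls\alpha$, so $M_N^0b\ls V+\alpha$. Hence, almost everywhere,
$$M_N^0b\ls G\one_\Omega+\alpha D_N.$$
For the first term,
$$\|G\one_\Omega\|_X^r=\|G^r\one_\Omega\|_Y\le\sum_{k\ge0}(2^{k+1}\alpha)^r\|\one_{\{G>2^k\alpha\}}\|_Y\ls\alpha^{(1-p)r}.$$
For the second, let $\nu:=r(n+N)-n\in(0,N)$. If $x\notin\Omega$ and $z\in\Omega$, restricting the integral in $D_\nu(x)$ to $B(z,d(z)/2)$ gives $(d(z)/|x-z|)^{n+\nu}\ls D_\nu(x)$. Therefore
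$$D_N\ls D_\nu^{1+(N-\nu)/(n+\nu)}=D_\nu^{1/r},$$
and \eqref{marc} gives $\|D_N\|_X\ls\|\one_\Omega\|_X\ls\alpha^{-p}$. Altogether, $K(t,f)\ls\alpha^{1-p}+t\alpha=2t^\theta$.

Conversely, suppose that $K(t,f)<t^\theta$ for all $t>0$. Given $\alpha$, write $f=b+h$ with $\|b\|_{H_X}\le\alpha^{1-p}$ and $\|h\|_{L^\infty}\le\alpha$. Then $V\le M_N^0b+C\alpha$, so
$$\|\one_{\{V>(C+1)\alpha\}}\|_X\le\alpha^{-1}\|b\|_{H_X}\le\alpha^{-p}.$$
Thus $\|V^p\|_{WX}\ls1$.
\end{proof}

\section{Applications}\label{s5}

To apply Theorems \ref{area}, \ref{gfun}, \ref{gstar} and \ref{interp}, one needs only the two scalar maximal inequalities in Assumption \ref{ass}. They are known in the following cases, with references collected in \cite[Section 5]{WYYZ}:
\begin{enumerate}
\item[(i)] Morrey spaces $M_q^p(\rn)$, where $0<q\le p<\infty$ and $r<\min\{1,q\}$;
\item[(ii)] mixed-norm spaces $L^{\vec p}(\rn)$, where $\vec p\in(0,\infty)^n$ and $r<\min\{1,p_1,\dots,p_n\}$;
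\item[(iii)] variable Lebesgue spaces $L^{p(\cdot)}(\rn)$, where $p(\cdot)$ is globally log-H\"older continuous, $0<\inf p\le\sup p<\infty$ and $r<\min\{1,\inf p\}$.
\end{enumerate}

In case (i) it matters that we do not assume absolute continuity of the quasi-norm $\sup_B|B|^{1/p-1/q}\|\cdot\|_{L^q(B)}$. Let $q<p$, let $e$ be a unit vector, and let $E:=\bigcup_{k\ge1}B(4^ke,1)$. Then $\one_E\in M^p_q(\rn)$, but $\|\one_{E\setminus B(0,j)}\|_{M_q^p}\ge|B(0,1)|^{1/p}$ for every $j$. So this quasi-norm is not absolutely continuous, and the four theorems nevertheless apply.

\end{document}
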